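# Optimal breadth-first search and subquadratic exact diameter in pseudodisk graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve single-source shortest paths in the intersection graph of $n$ constant-complexity pseudodisks in $O(n\log n)$ expected time. We also compute the exact diameter, and an exact distance oracle with constant query time, in $O(n^{2-1/68})$ expected time. With additive error 2, the diameter takes $\tilde O(n^{2-1/9})$ expected time. These results answer three questions of de Berg, Jansen and Lamme.

## 1. Introduction

Let $V$ be a set of $n$ constant-complexity objects in the plane, $G$ their intersection graph, and $d$ the hop distance in $G$. The objects are *pseudodisks* if any two boundaries cross at most twice. Let $U(m)=m\beta(m)$ bound the complexity of the union of any $m$ of the objects, where $\beta\ge1$ is nondecreasing. Then $\beta=O(1)$ for pseudodisks [14], and $\beta(m)=2^{O(\log^*m)}$ for locally fat objects [1].

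### Previous results

**Shortest paths.** De Berg, Jansen and Lamme [4] solve single-source shortest paths (SSSP) in $O(\lambda_{s+2}(U(n))\log^2 n)$ expected time. Here $\lambda_{s+2}$ is the slightly superlinear Davenport–Schinzel function, and $s$ bounds the number of intersections of two boundary arcs. For Euclidean disks, $O(n\log n)$ time is known through Voronoi diagrams [3, 5]. That bound is optimal in the algebraic decision-tree model, already for unit disks [6].

**Diameter.** For pseudodisks, [4] computes the diameter with additive error 2 in $\tilde O(n^{2-1/14})$ expected time, extending Chang, Gao and Le [10]. It also builds a distance oracle with additive error 2 in $\tilde O(n^2)$ time. Chan et al. [7] compute the exact diameter in time $n^{2-1/18+o(1)}$ for unit disks and $\tilde O(n^{2-1/12})$ for axis-parallel squares. They also show that pseudodisk graphs have exact oracles of subquadratic size, without a subquadratic construction.

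The authors of [4] ask whether their two running times can be improved. They also ask whether the exact diameter can be computed in subquadratic time for pseudodisks, or at least for disks of arbitrary radii. I know of no later progress on these questions.

### New results

All algorithms are Las Vegas.

**Theorem 1.** If $\beta(n)=o(\log n/\log\log n)$, then SSSP in $G$ can be solved in $O(n\,\beta(n)^2\log n)$ expected time. This is $O(n\log n)$ for pseudodisks and $n\,2^{O(\log^* n)}\log n$ for locally fat objects.

**Theorem 2.** For pseudodisks, the exact diameter and all eccentricities can be computed in $O(n^{2-1/68})$ expected time. An exact distance oracle with $O(1)$ query time can be built in the same time and space.

**Theorem 3.** For pseudodisks, the diameter and all eccentricities can be computed with additive error at most 2 in $\tilde O(n^{2-1/9})$ expected time.

Theorem 1 improves the bound of [4] throughout its range, which includes both families treated there. I claim no improvement for larger $\beta$. The exponent in Theorem 2 does not depend on the degree of the boundary arcs, and I have not optimized it.

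### Methods and credit

Theorem 1 uses the candidate-filtering form of BFS from [3, 4, 15], together with a 2-hop spanner. The existence of such spanners is due to Chan and Huang [9], and our construction resembles the random stacking of [4]. The new ingredient is a fast red–blue intersection algorithm (Proposition 5).

Theorem 2 follows the strategy of [7] for squares. It takes a low-diameter decomposition and grows balls for a block of similar sources together. This requires finding the objects that meet each of many sets. The new ingredient is an algorithm for that problem on pseudodisks (Proposition 9).

## 2. Model and cited tools

As in [4], an object is a closed topological disk bounded by $O(1)$ $x$-monotone algebraic arcs of bounded degree. We use the real RAM, in which algebraic operations of constant size take constant time. We assume general position:

- Two boundaries meet in finitely many points, all of them proper crossings away from arc endpoints.
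- No three boundaries share a point.
- Distinct arc endpoints and crossings have distinct $x$-coordinates.

A point is *generic* if it lies on no boundary and on no vertical line through an endpoint or crossing. Any two intersecting objects share a generic point.

An object *meets* a set of objects if it intersects some member. Its *trace* on the set consists of the members it intersects. "W.h.p." means with probability at least $1-n^{-c}$, for any desired constant $c$. When such an event fails, our algorithms stay correct and take polynomial expected time, so failures do not affect the bounds. The notation $\tilde O$ hides powers of $\log n$.

**Fact A** (randomized incremental construction [13, 17]). Put $m\le n$ objects in random order. Let $\mathcal T_i$ be the vertical decomposition of the complement of the union of the first $i$ objects. It has $O(1+U(i))$ trapezoids. The *list* of a trapezoid consists of the objects that intersect its interior. All trapezoids of $\mathcal T_0,\dots,\mathcal T_m$, with their lists, can be computed in $O(U(m)\log m)$ expected time. The lists of each $\mathcal T_i$ have expected total size $O(U(m))$. For $i\ge1$, w.h.p. each has size $O((m/i)\log n)$.

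**Fact B** (point location [11]). There is a constant $\kappa\ge1$ with the following property. A set $Y$ of $r\ge2$ objects has at most $r^\kappa$ different traces. After $O(r^\kappa)$ preprocessing time, a pointer to the trace of any query object on $Y$ can be found in $O(\log r)$ time.

Indeed, a query object is described by $O(1)$ real numbers. By quantifier elimination, its trace is determined by the signs of $O(r)$ bounded-degree polynomials in these numbers. The structure of [11] locates a point among such polynomials in logarithmic time after polynomial preprocessing.

**Fact C** ([2, Theorem 1.1]). Let $A$ be a finite subset of a family of pseudodisks. The members of the family have $O(|A|t^3)$ different nonempty traces of size at most $t$ on $A$. In particular, they have $O(|A|^4)$ nonempty traces in all.

**Fact D** ([8]). For any fixed $\varepsilon>0$, a set of $m$ bounded-degree algebraic arcs can be preprocessed in $O(m^{3/2+\varepsilon})$ time so that their intersection points with a bounded-degree query arc can be counted in $O(m^{1/2+\varepsilon})$ time.

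**Fact E** ([10, Theorem 14 and Lemma 15]). In a connected pseudodisk graph, let $x_1,\dots,x_k$ be within distance $\Delta$ of a vertex $c$. As $s$ ranges over $V$, there are $O((k\Delta)^4)$ different *patterns* $\big(d(s,x_j)-d(s,c)\big)_{j\le k}$.

## 3. Single-source shortest paths

**Lemma 4.** In $O(U(n)\log n)$ expected time we can compute a subgraph $H$ of $G$ such that the endpoints of every edge of $G$ are at distance at most 2 in $H$.

*Proof.* Apply Fact A. For every trapezoid, join the first object of its list, in the random order, to each other object of the list that it intersects.

Let $u$ and $v$ share a generic point $x$. Let $w$ be the first object containing $x$, and let $i$ be its position. Then $x$ is interior to a trapezoid of $\mathcal T_{i-1}$. The list of this trapezoid contains $u$, $v$ and $w$, and no object earlier than $w$. So each of $u,v$ equals $w$ or is adjacent to $w$ in $H$. ∎

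If the objects are colored red and blue, then $G$ has a red–blue edge exactly when $H$ has one. Thus we can *test* any $m$ objects for a red–blue intersection in $O(U(m)\log m)$ expected time. We now find all the blue objects involved.

**Proposition 5.** Assume $\beta(n)=o(\log n/\log\log n)$. Given $n$ objects colored red and blue, we can find all blue objects that intersect a red one in $O(n\beta(n)^2\log n)$ expected time.

*Proof.* To *kill* a blue object is to report and delete it. We do this only after finding a red object that intersects it.

For the analysis, fix a generic common point for every intersecting red–blue pair. The point is *live* until the blue object of its pair is killed. Its *depth* is the number of undeleted objects containing it. Depths never increase. We use two subroutines.

**Localization with parameter $\ell\ge1$.** Apply Fact A to the $m$ undeleted objects, with a fresh random order, and output the lists of $\mathcal T_{\lfloor m/\ell\rfloor}$. There are $O(1+U(n)/\ell)$ lists. Their expected total size is at most $c_0U(n)$, for a constant $c_0\ge1$. W.h.p. each has size $O(\ell\log n)$. If this bound fails, we abandon the algorithm and compare all pairs.

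A point is *caught* if it lies in one of these trapezoids. All undeleted objects containing it are then in one list. A generic point of depth at most $k$ is missed with probability at most $k/\ell$, since an object containing it must be among the first $\lfloor m/\ell\rfloor$.

**Thinning a list $L$ with parameter $r$.** Consider only the undeleted objects of $L$. If both colors occur, do the following.

1. Sample $r$ blue objects, uniformly and independently.
2. Group the red objects by their trace on the sample, and choose one representative from each group.
3. Let $Y$ consist of these representatives and $r$ random red objects.
4. Kill every blue object of $L$ that meets $Y$.

Two applications of Fact B do this in $O(|L|\log r+r^{\kappa^2})$ time.

Put $\theta=c_1|L|(\log n)/r$ for a large constant $c_1$. W.h.p. the blue sample separates any two red objects whose blue neighborhoods in $L$ differ in more than $\theta$ objects. All blue neighbors in $L$ of a representative are killed, so every red object retains at most $\theta$ blue neighbors in $L$. Also, w.h.p. every blue object with more than $\theta$ red neighbors in $L$ meets the red sample and is killed.

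A live point lies in a red object and in an undeleted blue object, and every object containing the point intersects both. So after thinning, a live point in the trapezoid of $L$ has depth at most $2\theta$.

**The algorithm.** For $n$ below a suitable constant, compare all pairs. Otherwise set
$$\eta=\frac1{16c_0\beta(n)},\qquad h=n^\eta,\qquad \gamma=\frac1{3\kappa^2}.$$
By the assumption on $\beta$, $h^\gamma$ grows faster than every power of $\log n$.

*Phase 1: reduce the depth to $h$.* We maintain a number $k$, initially $n$, that w.h.p. bounds the depth of every live point. While $k>h$, put $y=k^\gamma$ and run the following round.

> Perform $\Theta(\log n/\log y)$ localizations with $\ell=ky$. After each, thin every list with $r=\lceil y^3\rceil$. Then replace $k$ by $k/y$.

Each localization misses a live point with probability at most $1/y$. So w.h.p. every point that is live at the end of the round was caught during it. Its depth is then $O(ky\log^2n/y^3)\le k/y$, as required.

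Since $r^{\kappa^2}=O(k)$ and there are $O(1+U(n)/k)$ lists, a localization and its thinnings cost $O(U(n)\log n)$ in expectation. The value $\log k$ decreases geometrically, and exceeds $\eta\log n$ at the start of each round. Hence there are $O(1/\eta)$ localizations in total.

*Phase 2: recurse once.* Perform one localization with $\ell=h^7$. Its lists have size at most $h^8$. Solve the problem recursively on each list, and kill the objects reported.

A live point is missed with probability at most $h^{-6}$. So the expected number of surviving blue objects that intersect a red one is at most $n/h^6$.

*Phase 3: clean up.* Perform $\Theta(1/\eta)$ localizations with $\ell=h^2$. Their lists have size at most $h^3$. Process the lists one at a time. Test the undeleted objects of the list for a red–blue intersection. If there is one, compare all pairs in the list and kill the blue objects found.

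The tests for one localization have expected cost $O(U(n)\beta(n)\log h)=O(U(n)\log n)$. Each all-pairs comparison costs $O(h^6)$ and kills at least one of the survivors counted in Phase 2. So these comparisons cost $O(n)$ in expectation.

Each localization misses a live point with probability at most $1/h$. Thus w.h.p. no live point remains. Finally, test all remaining objects, and compare all pairs if the test is positive. The output is therefore always correct.

**Running time.** Outside the recursion, the expected cost is $O(U(n)\log n/\eta)$, which is at most $c_2\,n\beta(n)^2\log n$ for a constant $c_2$. Suppose inductively that an instance of size $m$, with $2\le m<n$, costs at most $c_3\,m\beta(m)^2\log m$. Then the recursive calls have expected cost at most
$$c_3\cdot c_0n\beta(n)\cdot\beta(n)^2\cdot8\eta\log n=\tfrac12c_3\,n\beta(n)^2\log n .$$
The induction closes when $c_3\ge2c_2$ is large enough for the base cases. ∎

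**Proof of Theorem 1.** Compute $H$. Suppose the BFS layers $V_0,\dots,V_j$ of $G$ are known. Let $C_j$ be the set of unvisited objects within $H$-distance 2 of $V_j$. By Lemma 4,
$$V_{j+1}\subseteq C_j\subseteq V_{j+1}\cup V_{j+2}.$$
Proposition 5, with $V_j$ red and $C_j$ blue, gives $V_{j+1}$. Each object takes part in at most three such calls.

To find $C_j$, scan the adjacency lists in $H$ of the vertices of $V_j$ and of their $H$-neighbors, each once. These vertices lie in $V_{j-1}\cup V_j\cup V_{j+1}$, so each adjacency list is scanned at most three times overall. The total expected time is $O(n\beta(n)^2\log n)$. ∎

From now on the objects are pseudodisks, and all running times are expected.

**Corollary 6.** Let $Q$ and $S$ be disjoint subsets of $V$, with $S$ ordered. In $\tilde O(|Q|+|S|)$ time we can find, for each $q\in Q$, the first member of $S$ that intersects $q$, if there is one.

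*Proof.* Use Proposition 5 to find the objects of $Q$ that meet the first half of $S$. Recurse with these on the first half, and with the others on the second half. ∎

## 4. Meeting many sets at once

Given $Q$ and sets $S_1,\dots,S_b$, we want the objects of $Q$ that meet every $S_i$, in much less than $b|Q|$ time. We will split $Q$ into groups whose members usually intersect the same member of $S_i$. The first lemma lets us check a whole group at once.

**Lemma 7.** A set $C\subseteq V$ can be preprocessed in $O(|C|^{3/2+\varepsilon})$ time so that, for any $w\in V\setminus C$, the $e$ members of $C$ disjoint from $w$ can be reported in $O((1+e)|C|^{1/2+\varepsilon})$ time.

*Proof.* Call a boundary arc *upper* if the object lies locally below it, and *lower* otherwise. Let $u^+$ and $u^-$ be the upper and lower arcs of $u$. A *turn* is a point where an upper and a lower arc join. Its sign $\sigma$ is $+1$ if the object lies locally between the two arcs, and $-1$ otherwise.

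The signs of the turns of a topological disk sum to 2. To see this, sweep a vertical line from left to right. The Euler characteristic of the swept part rises by one when an interval of the cross-section is born. It falls by one when two intervals merge, and otherwise does not change. So births minus merges equals 1. The reverse sweep shows that deaths minus splits equals 1. Births and deaths are the positive turns, and merges and splits are the negative ones.

For pseudodisks $u$ and $w$, the set $u\cap w$ is empty or a topological disk. Its turns are the turns of $u$ inside $w$, the turns of $w$ inside $u$, and the crossings of an upper arc with a lower arc. Turns of the last kind are positive. Writing $\operatorname{cr}$ for the number of crossings, we get
$$2\,[u\cap w\ne\emptyset]=\operatorname{cr}(u^+,w^-)+\operatorname{cr}(u^-,w^+)+\sum_{p\text{ turn of }u}\sigma(p)[p\in w]+\sum_{p\text{ turn of }w}\sigma(p)[p\in u].$$
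Let $p^\uparrow$ be a vertical segment from $p$ to a point above all objects. Then $[p\in w]=\operatorname{cr}(p^\uparrow,w^+)-\operatorname{cr}(p^\uparrow,w^-)$, and similarly for $u$.

Build the structure of Fact D on four sets derived from $C$: the upper arcs, the lower arcs, and the segments $p^\uparrow$ for turns of each sign. Summing the identity over $u\in C$ shows that $O(1)$ queries give the number of members of $C$ that intersect $w$.

Do this at every node of a balanced binary tree on $C$. A query descends only below nodes that contain an object disjoint from $w$. Costs decrease geometrically along each path, which gives the bounds. ∎

Now order each $S_i$ uniformly at random. Let $w_i(q)$ be the first member of $S_i$ that intersects $q$, or $\bot$ if there is none. For $I\subseteq\{1,\dots,b\}$, the *signature* of $q$ is $(w_i(q))_{i\in I}$. The next lemma says that the number of signatures is nearly linear in the sizes of the sets.

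**Lemma 8.** Let $b\le n$. W.h.p., for every nonempty $I$, the number of different signatures not containing $\bot$ is $\tilde O\big(|I|^4\sum_{i\in I}|S_i|\big)$.

*Proof.* We use the following observation twice.

> (∗) If a set $A$ of objects contains $w_i(q)$, then the trace of $q$ on $A$ determines $w_i(q)$. It is the first member of $S_i$ in that trace.

Let $S_i^j$ consist of the first $\min(2^j,|S_i|)$ members of $S_i$. When $w_i(q)\ne\bot$, let $j_i(q)$ be the least $j$ with $w_i(q)\in S_i^j$. Given the set $S_i^j$, the set $S_i^{j-1}$ is a uniformly random subset of at least half its size. So the probability that $q$ intersects more than $\rho$ members of $S_i^j$ but none of $S_i^{j-1}$ is at most $2^{-\rho}$. Hence, for some $\rho=O(\log n)$, w.h.p. every $q$ intersects at most $\rho$ members of $S_i^{j_i(q)}$, for every $i$. Assume this holds.

Define a graph $\Gamma$ on the pairs $(i,u)$ with $i\in I$ and $u\in S_i$. For each signature without $\bot$, make the vertices $(i,w_i(q))$ a clique.

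Take any vertex subset of $\Gamma$, given by sets $A_i\subseteq S_i$. Fix $i\ne i'$ and $j,j'$. Consider the edges between $A_i$ and $A_{i'}$ created by objects $q$ with $j_i(q)=j$ and $j_{i'}(q)=j'$. Such a $q$ has a trace of size at most $2\rho$ on
$$A=(A_i\cap S_i^j)\cup(A_{i'}\cap S_{i'}^{j'}),$$
and by (∗) this trace determines the edge. By Fact C there are $O((|A_i|+|A_{i'}|)\rho^3)$ such edges.

Summing over $j,j',i,i'$, the subset spans $O(|I|\log^5n)\cdot\sum_i|A_i|$ edges. Therefore repeated removal of a vertex of minimum degree orders $\Gamma$ so that each vertex has $\tilde O(|I|)$ later neighbors.

Charge each signature to the first vertex of its clique. The signatures charged to one vertex use only that vertex and its later neighbors, which involve $\tilde O(|I|)$ objects. By (∗), different signatures give different traces on these objects. By Fact C, each vertex is charged $\tilde O(|I|^4)$ times. ∎

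**Proposition 9.** Let $S_1,\dots,S_b\subseteq V\setminus Q$ be nonempty, let $N=|Q|$ and $m=\sum_i|S_i|$, and let $a,b\le n$ be positive integers. For any fixed $0<\varepsilon\le1/2$, the objects of $Q$ that meet every $S_i$ can be found in time
$$\tilde O\Big(aN+a^{\varepsilon}\big(bN/\sqrt a+a^{11/2}m\big)\Big).$$

*Proof.* Choose the random orders, and proceed as follows.

1. Draw $a$ independent uniform indices from $\{1,\dots,b\}$, and let $I$ be the set drawn. Compute all signatures by Corollary 6. Discard the objects whose signature contains $\bot$.
2. Sort the remaining objects by signature. Split each class into as few groups of size at most $a$ as possible. Preprocess each group by Lemma 7, and choose one member as its *pivot*. Compute $w_i(p)$ for every pivot $p$ and every $i\le b$.
3. For each $i$ and each group, with pivot $p$, report the members disjoint from $w_i(p)$. If $w_i(p)=\bot$, report the whole group. Call the reported objects *suspects for $i$*.
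4. For each $i$, test all its suspects against $S_i$ with one call to Corollary 6. Discard those that do not meet $S_i$.

A group member that is not a suspect for $i$ intersects $w_i(p)\in S_i$. So the objects never discarded are exactly the required ones.

For $p,q\in Q$, let
$$J_{p,q}=\{i:\ w_i(p)=\bot\ \text{ or }\ w_i(p)\ne w_i(q)\}.$$
These sets do not depend on $I$. So w.h.p. each of them that is disjoint from $I$ has size $O((b/a)\log n)$. If $q$ is in the group with pivot $p$, then $J_{p,q}$ is disjoint from $I$, and $q$ is a suspect only for indices in $J_{p,q}$. Thus there are $\tilde O(bN/a)$ suspects in total, over all $i$.

Let $\Phi$ be the number of signatures without $\bot$. There are at most $N/a+\Phi$ groups. Since $\mathbf E\sum_{i\in I}|S_i|\le am/b$, Lemma 8 gives $\mathbf E\,\Phi=\tilde O(a^5m/b)$.

Step 1, the sorting and the preprocessing cost $\tilde O(aN+m)$. The remaining work costs
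$$\tilde O\big(m+a^{1/2+\varepsilon}\,b\,(N/a+\Phi)\big).$$
Taking expectations gives the bound. ∎

## 5. Exact distances in subquadratic time

The graph $H$ gives the components of $G$, and we treat each separately. So assume that $G$ is connected and $n$ is large. We first apply the decomposition of Miller, Peng and Xu [16] to $H$.

**Lemma 10.** Let $K\ge1$. In $\tilde O(n)$ time we can compute a random partition of $V$ into *pieces*, and a set $Z\subseteq V$, such that:

- any two vertices of a piece are within distance $\Delta=O(K\log n)$ in $G$;
- if $v\notin Z$, then all vertices within distance 2 of $v$ in $G$ lie in the piece of $v$;
- $\Pr[v\in Z]\le1/K$ for each $v$.

*Proof.* Draw independent exponential variables $\xi_u$ of mean $16K$. Redraw them all if one exceeds $32K\ln n$, which has probability at most $1/n$. Use Dijkstra's algorithm to assign each $v$ to the $u$ minimizing $d_H(u,v)-\xi_u$. A piece consists of the vertices assigned to one $u$. Since $d_H(u,v)\le\xi_u$, the first property holds.

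Let $Z$ consist of the vertices within $H$-distance 4 of another piece. It is found by four rounds of propagating minimum and maximum piece labels. Lemma 4 gives the second property.

If $v\in Z$, the two smallest values of $d_H(u,v)-\xi_u$ differ by at most 8. Condition on the identity of the minimizer and on all the other variables. By memorylessness, the gap is at most 8 with probability at most $8/(16K)$. Redrawing at most doubles this probability. ∎

For Theorem 2, set
$$K=\lceil n^{1/67}\rceil,\qquad a=K^2,\qquad b=K^3,\qquad k=K^{15}.$$
Repeat Lemma 10 until $|Z|\le2n/K$. Every piece other than $V$ itself contains a vertex of $Z$, so there are $O(n/K)$ pieces.

### 5.1 Blocks of similar sources

Call a piece $P$ *small* if $|P|<kK$ and $|P\cap Z|<k$. The *landmarks* of a small piece are the vertices of $P\cap Z$. The landmarks of any other piece are $k$ independent uniform samples from it.

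At most $n/(kK)+|Z|/k$ pieces are not small, so there are $O(n/K)$ landmarks. Run Theorem 1 from every landmark and every vertex of $Z$. This takes $\tilde O(n^2/K)$ time.

Fix a piece $P$ and one of its landmarks $c$. For $s\in V$ and $v\in P$, define
$$g_s(v)=d(s,v)-d(s,c)\in[-\Delta,\Delta].$$
Sort the sources $s$ into classes by the values of $g_s$ on the landmarks of $P$. Over all pieces this takes $\tilde O(n^2/K)$ time. By Fact E, the number of classes for $P$ is
$$O((k\Delta)^4)=\tilde O(K^{64})=\tilde O(n/b).$$
If $P$ is small, also put each $s\in P$ in a class of its own, which adds at most $K^{16}$ classes. Split each class into as few *blocks* of size at most $b$ as possible. Each piece has $\tilde O(n/b)$ blocks.

For a block $B$ of $P$, call $v\in P$ *mixed* if $v\in B$, or if $g_s(v)$ is not the same for all $s\in B$. Otherwise call $v$ *uniform*. Let $M$ be the set of mixed vertices. W.h.p.,
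$$|M|\le|B\cap P|+\tilde O(b|P|/k).\tag{1}$$

If $P$ is not small, (1) follows from a union bound over pairs of sources. Two sources that agree on the $k$ random landmarks differ on $O((|P|/k)\log n)$ vertices of $P$.

If $P$ is small and $s\notin P$, every path from $s$ enters $P$ at a vertex of $Z$. Hence
$$g_s(v)=\min_{z\in P\cap Z}\big(g_s(z)+d(z,v)\big).$$
So $g_s$ is the same for all sources of a block, and $M=B\cap P$. This proves (1).

Summing over all pairs $(P,B)$ gives
$$\sum|P|=\tilde O(n^2/b),\qquad\sum b|P\cap Z|=\tilde O(n^2/K),\qquad\sum|M|=\tilde O(n^2/k).\tag{2}$$

### 5.2 One search for a whole block

**Lemma 11.** For a piece $P$ and a block $B$, we can compute $M$, the common value at each uniform vertex, and all values $g_s(v)$ with $s\in B$ and $v\in M$, in time
$$\tilde O\Big(b|P\cap Z|+K^{2\varepsilon}\big(K^2|P|+K^{14}|M|\big)\Big).$$

*Proof.* The values on $P\cap Z$ are already known, and we read them in $O(b|P\cap Z|)$ time. For $s\in B\cap P$ we know $g_s(s)=-d(s,c)$. We also know which vertices of $P\cap(Z\cup B)$ are mixed. Every vertex $v\in P\setminus Z$ has all its neighbors in $P$, so for $s\ne v$,
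$$g_s(v)=1+\min\{g_s(u):u\in P\text{ adjacent to }v\}.\tag{3}$$

Define the *level* of $v$ as $\min_{s\in B}g_s(v)$. We maintain the following invariant for increasing $t$.

> For every vertex of level at most $t$, we know whether it is mixed, and we know those of its values that are at most $t$. A uniform vertex stores its value once.

The invariant is vacuous for $t=-\Delta-1$, and gives the lemma for $t=\Delta$. To pass from $t$ to $t+1$, let $W$ be the set of uniform vertices of value $t$. For $s\in B$, let $S_s=\{u\in M:g_s(u)=t\}$. These sets are known.

1. Among the vertices of $P\setminus(Z\cup B)$ of level greater than $t$, find the set $Q$ of those meeting $W\cup\bigcup_sS_s$. By (3), these are exactly the ones of level $t+1$.

2. Each $q\in Q$ has $g_s(q)\ge t+1$ for all $s\in B$, with equality exactly when $q$ meets $W\cup S_s$. So $q$ is uniform if and only if it meets $W$ or meets every $S_s$. Decide the first condition by Corollary 6 and the second by Proposition 9. Skip the latter call if some $S_s$ is empty.

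3. For each $s\in B$, consider the vertices $v\notin Z\cup\{s\}$ that are now known to be mixed and have $g_s(v)>t$. By (3), $g_s(v)=t+1$ exactly when $v$ meets $W\cup S_s$. Decide this with one call to Corollary 6 for $W$, shared by all sources, and one call for each nonempty $S_s$.

Together with the values known from the start, this restores the invariant.

Apart from Proposition 9, each round costs $\tilde O(|P|+b|M|)$, since no per-source work is needed until a mixed vertex is known. There are $\tilde O(K)$ rounds.

Over all rounds, the sets $Q$ have total size at most $|P|$, and the sets $S_s$ have total size at most $b|M|$. With $a=K^2$ and $|B|\le b=K^3$, the calls to Proposition 9 therefore cost $\tilde O\big(K^{2\varepsilon}(K^2|P|+K^{11}b|M|)\big)$ in total. ∎

**Proof of Theorem 2.** Apply Lemma 11 to all pairs $(P,B)$. By (2), the total time is
$$\tilde O\left(\frac{n^2}K+K^{2\varepsilon}\Big(\frac{K^2n^2}{b}+\frac{K^{14}n^2}{k}\Big)\right)=\tilde O\big(n^2/K^{1-2\varepsilon}\big).$$
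This is $O(n^{2-1/68})$ for small enough $\varepsilon$.

For each source $s$ and piece $P$, store $d(s,c)$, the block of $s$, and the index of $s$ in that block. For each pair $(P,B)$, store an array indexed by $P$. Its entry is the common value at a uniform vertex, and a pointer to the $|B|$ values at a mixed vertex. Then $d(s,v)=d(s,c)+g_s(v)$ is found in $O(1)$ time.

For the eccentricities, take the maximum over the uniform vertices once per pair $(P,B)$. Then scan the mixed vertices for each $s\in B$. This gives $\max_{v\in P}d(s,v)$ for all $s$ and $P$ within the same time bound. ∎

## 6. Faster approximation with additive error 2

We combine Lemma 10 with the star-based clustering of [4].

**Fact F** ([4, Section 3.1]). For a connected pseudodisk graph and $1\le r<n$, one can compute in $\tilde O(n)$ time clusters $C$ covering $V$, with sets $S(C)\subseteq C$, such that:

- $|C|\le r$ and $|S(C)|=O(\sqrt r)$;
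- $\sum|C|=O(n)$ and $\sum|S(C)|=O(n/\sqrt r)$;
- every edge leaving $C$ has an endpoint within distance 1 of $S(C)$.

The bound on $\sum|C|$ appears in the running-time analysis of their construction.

**Proof of Theorem 3.** Put $K=\lceil n^{1/9}\rceil$ and $r=K^2$. Draw decompositions from Lemma 10 until every cluster $C$ has one with $|Z\cap C|\le2|C|/K$. By Markov's inequality, $O(\log n)$ draws suffice in expectation.

Split each $C$ into its nonempty *parts* $R=C\cap P$, where $P$ is a piece of the decomposition chosen for $C$. The *portals* of $R$ are the vertices of $\Lambda_R=R\cap(S(C)\cup Z)$. Thus $|\Lambda_R|=O(K)$ and $\sum|\Lambda_R|=O(n/K)$. Run SSSP from all portals, in $\tilde O(n^2/K)$ time.

*Accuracy.* We claim that every edge $uu'$ with $u\in R$ and $u'\notin R$ has an endpoint within distance 1 of $\Lambda_R$. If $u\in Z$, then $u$ is a portal. Otherwise $u'\in P$, so $u'\notin C$, and some $x\in S(C)$ is within distance 1 of $u$ or $u'$. Then $d(u,x)\le2$, so $x\in P$ and $x$ is a portal. This proves the claim, and shows that $\Lambda_R\ne\emptyset$.

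For $v\in R$, define
$$\tilde d(s,v)=\min_{x\in\Lambda_R}\big(d(s,x)+d(x,v)\big).$$
Always $\tilde d(s,v)\ge d(s,v)$. By the claim, $\tilde d(s,v)\le d(s,v)+2$ whenever a shortest path from $v$ to $s$ leaves $R$.

For $s\in R$, use the minimum of $\tilde d(s,v)$ and the distance in $G[R]$. Computing these values directly costs $\tilde O(K|R|^2)$ per part, or $\tilde O(nK^3)$ in total. It remains to compute $\max_{v\in R}\tilde d(s,v)$ for all $s\notin R$.

*Sources outside $R$.* Fix $c\in\Lambda_R$ and let $\pi_s(x)=d(s,x)-d(s,c)$. Then
$$\max_{v\in R}\tilde d(s,v)=d(s,c)+\max_{v\in R}\min_{x\in\Lambda_R}\big(\pi_s(x)+d(x,v)\big).$$
The last term depends only on the pattern $\pi_s$. We visit the patterns in an order with few changes, in the spirit of Chazelle and Welzl [12]. Order the portals at random and sort the distinct patterns lexicographically. Over all parts, this costs $\tilde O(n^2/K)$.

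Let $j\le|\Lambda_R|$ be a power of two. Consider consecutive patterns whose first difference is at a position in $[j,2j)$. By Fact E applied to prefixes, there are $O((j\Delta)^4)$ such pairs. Each pair agrees on the first $j-1$ random portals. So, by a union bound over all pairs of patterns, w.h.p. it differs on $\tilde O(K/j)$ portals. Summing over $j$, the traversal changes $\tilde O(K^4\Delta^4)=\tilde O(K^8)$ coordinates.

For each $v\in R$, keep the values $\pi(x)+d(x,v)$ for the current pattern $\pi$ in a heap. After a coordinate changes, we update the heaps and recompute the maximum in $\tilde O(|R|)$ time. All parts together therefore cost $\tilde O(nK^8)$.

Taking the maximum over all parts gives, for every $s$, a value between its eccentricity and its eccentricity plus 2. The total time is $\tilde O(n^2/K+nK^8)=\tilde O(n^{2-1/9})$. ∎
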